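\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\tho}{\text{\th}}
\newcommand{\edt}{\text{\dh}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Dir}{\mathsf{D}}
\newcommand{\bl}{{\bm l}}
\newcommand{\bn}{{\bm n}}
\newcommand{\bmm}{{\bm m}}
\newcommand{\bmb}{{\bar{\bm m}}}
\newcommand{\dd}{\mathrm{d}}
\allowdisplaybreaks

\title{\textbf{A simpler proof of local existence for the characteristic initial value problem for the Einstein--Dirac system}}
\author{Claude}
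\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhao and Wu showed that characteristic data for the Einstein--Dirac system can be developed in a thin rectangle along the whole of one initial hypersurface, with a width controlled by norms of the data. We give a new proof. It rests on an algebraic observation: once a term bilinear in the Dirac field and its derivative is added to the Weyl spinor, the Bianchi identity contains no second derivatives of the Dirac field. Curvature, connection and matter can then be estimated at a single level of regularity, and the bootstrap closes with one energy estimate and one pointwise estimate. We also show by an example that the highest-order bound in the original statement needs a norm of the data which is missing there, and we prove the bound with that norm included.
\end{abstract}

\section{Introduction}

In the characteristic initial value problem (CIVP), data for the Einstein equations are prescribed on two null hypersurfaces that meet in a sphere. Rendall \cite{Ren90} solved this problem near the sphere. Luk \cite{Luk12} showed that in vacuum the solution exists in a thin rectangle along an entire initial hypersurface, and his argument was recast in the Newman--Penrose (NP) formalism in \cite{HVZ}. Cabet, Chru\'sciel and Wafo \cite{CCW} obtained a result of this kind for a general class of symmetric hyperbolic systems. For the Einstein--Dirac system, symmetric hyperbolic evolution equations were found by Friedrich and Rendall \cite{FR}, and a treatment by wave equations is given by Chen \cite{Chen}. The analogue of Luk's theorem is due to Zhao and Wu \cite[Theorem 2]{ZW}. Theirs is the only proof we know of.

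The energy-momentum tensor of a Dirac field $\psi$ contains $\Upsilon=\nabla\psi$, so the Bianchi identity contains $\psi\nabla\Upsilon$. Zhao and Wu therefore keep $\Upsilon$ one derivative above the curvature. This requires one more derivative of the connection as well, which they recover by elliptic estimates for renormalised quantities. Their bootstrap passes through a hierarchy of separate estimates, based on the explicit equations for all the components.

We show that the extra derivative is not needed. The troublesome terms form an exact gradient, and they can be absorbed into a modified Weyl spinor $Z_{ABCD}$ if one gives up symmetry in the first index (Lemma \ref{lem:Z}). In that index both $\Upsilon$ and $Z$ satisfy Weyl equations whose sources contain no derivatives. Together with the connection coefficients they form a single system for an unknown $U$, and the only bootstrap assumption is $|U|\le A$. This assumption gives energy bounds of every order (Proposition \ref{prop:energy}), and the bound of order three improves it (Proposition \ref{prop:point}). The existence proof uses no elliptic estimate and no explicit component of the Bianchi identity. We also prove the local existence and continuation step, so no result of \cite{ZW} is assumed.

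One correction to the statement is unavoidable. In its arXiv version, \cite[Theorem 2]{ZW} bounds four angular derivatives of $\Upsilon$ by norms of the data that contain only three derivatives of the connection. This inequality is false, already for a test field on Minkowski space (Proposition \ref{prop:example}). The proof in \cite[Section 5.3]{ZW} does use fourth derivatives of the initial connection. We prove existence and uniqueness with exactly the stated dependence of the width on the data. We prove the inequality with the missing norm added, by a linear estimate made after the solution has been constructed.

Several ingredients are borrowed. From \cite{ZW} we take the setting, the use of $\Upsilon$ as an unknown, and the fact that its equation is free of Weyl curvature. They also renormalise individual curvature components by matter terms, though in a way that leaves $\nabla\Upsilon$ in the equations. We have not seen the spinor $Z$ elsewhere. The combination of exponential weights with Moser estimates on the spheres follows \cite{CCW}. The weight in Lemma \ref{lem:system} is a form of the signature of \cite{CK}, used for spinor fields in \cite{ZW2}. The $L^4$ estimate in Proposition \ref{prop:point} is a standard trace inequality, as in \cite{KR}. Section \ref{sec:civp} adapts the methods of Sachs \cite{Sachs} and Rendall \cite{Ren90}, and the quantities $\tho'\rho$ and $\tho\mu$ in Section \ref{sec:top} are versions of the mass aspect functions of \cite{CK}.

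\paragraph{Conventions.}
The signature is $(+,-,-,-)$, and the spinor and NP conventions are those of \cite{PR}. The mass $m$ is fixed, and all constants may depend on it. The symbol $\cP(\cdot)$ stands for a polynomial in the listed quantities and their conjugates, with constant coefficients, which may change from line to line. We use the following standard results: the NP equations of Appendix \ref{app}; conservation of the Dirac energy-momentum tensor; the extension theorems of Borel and Whitney; the inequalities stated in Section \ref{sec:prelim}; and local existence, uniqueness and finite propagation speed for smooth solutions of the Cauchy problem for quasilinear symmetric hyperbolic systems \cite{Kato,FR}.

\subsection{Outline of the article}
Section \ref{sec:ED} introduces $Z$. Section \ref{sec:setting} fixes the gauge, writes down the system for $U$ and treats the local problem. The theorem is stated in Section \ref{sec:main} and proved in Section \ref{sec:analysis}, which ends with the example.

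\section{Einstein--Dirac system}\label{sec:ED}

Collect the two spinor fields into $\psi_A=(\phi_A,\chi_A)$, and put $\hat\psi_{A'}=(\bar\chi_{A'},\bar\phi_{A'})$. Let $(\Dir f)_{A'}=\nabla_{AA'}f^A$ be the Weyl operator, and define
\begin{gather*}
B_{AA'}(\psi,\psi')=2\mathrm{i}\big(\bar\phi_{A'}\phi'_A-\phi_A\bar\phi'_{A'}-\bar\chi_{A'}\chi'_A+\chi_A\bar\chi'_{A'}\big),\\
\Upsilon_b=\nabla_b\psi,\qquad t_{ab}=B_a(\psi,\Upsilon_b),\qquad T_{ab}(\psi,\Upsilon)=t_{ab}+t_{ba}.
\end{gather*}
The Einstein--Dirac system is
\begin{equation}\label{ED}
\Dir\psi=-m\hat\psi,\qquad R_{ab}-\tfrac12Rg_{ab}=T_{ab}.
\end{equation}
Thus the Ricci tensor equals $S_{ab}(\psi,\Upsilon)\equiv T_{ab}-\frac12g_{ab}T^c{}_c$, and $\Phi_{ABA'B'}=-\frac12T_{(AB)(A'B')}$. The variables $\zeta,\eta$ of \cite{ZW} are the symmetric parts of $\nabla_{AA'}\phi_B$ and $\nabla_{AA'}\chi_B$. By the Dirac equation they differ from $\Upsilon$ by multiples of $m\hat\psi$.

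On any spacetime, the Ricci identity gives $[\nabla_{AA'},\nabla_b]\psi^A=cR_{bAA'}\psi^A$ with a numerical constant $c$; the Weyl spinor drops out because it is symmetric. The Dirac equation therefore implies
\begin{equation}\label{Ups}
\Dir\Upsilon_b=-m\hat\Upsilon_b+cR_{bAA'}\psi^A .
\end{equation}
The next lemma gives an equation of the same type for the curvature.

\begin{lemma}[\textbf{the modified Weyl spinor}]\label{lem:Z}
For a solution of \eqref{ED} put
\[
F_{CD}=t_{(C|A'|D)}{}^{A'},\qquad Z_{ABCD}=\Psi_{ABCD}+\tfrac12\epsilon_{A(B}F_{CD)} .
\]
Then $\Psi_{ABCD}=Z_{(ABCD)}$, and
\begin{equation}\label{Zeq}
\nabla^A{}_{A'}Z_{ABCD}=\cP(\psi,\Upsilon,Z).
\end{equation}
\end{lemma}

\begin{proof}
Write $\simeq$ for equality modulo $\cP(\psi,\Upsilon,\Psi)$. The whole Riemann tensor is $\simeq0$, so
\begin{equation}\label{swap}
\nabla_ct_{ab}-\nabla_bt_{ac}=B_a(\Upsilon_c,\Upsilon_b)-B_a(\Upsilon_b,\Upsilon_c)+B_a(\psi,[\nabla_c,\nabla_b]\psi)\simeq0 .
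\end{equation}
With symmetrisation over $BCD$ understood, the Bianchi identity reads
\[
\nabla^A{}_{B'}\Psi_{ABCD}=\nabla_B{}^{A'}\Phi_{CDA'B'}
=-\tfrac12\nabla_B{}^{A'}t_{CA'DB'}-\tfrac12\nabla_B{}^{A'}t_{DB'CA'} .
\]
Use \eqref{swap} to exchange the derivative with the second vector index of $t$. The last term turns into its own negative, so it is $\simeq0$. The first term turns into $-\frac12\nabla_{DB'}F_{CB}$. This is cancelled by $\frac12\nabla^A{}_{B'}(\epsilon_{AB}F_{CD})=\frac12\nabla_{BB'}F_{CD}$.
\end{proof}

\section{Geometric setting, T-weight formalism and the CIVP}\label{sec:setting}

\subsection{Geometric setting}
We work in the gauge of \cite{HVZ,ZW}. In coordinates $(u,v,\theta)$ with $\theta\in\mathbb S^2$,
\begin{equation}\label{metric}
g=2Q^{-1}\dd u\,\dd v-h_{\mathcal{AB}}(\dd\theta^{\mathcal A}-C^{\mathcal A}\dd v)(\dd\theta^{\mathcal B}-C^{\mathcal B}\dd v),
\end{equation}
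and the null frame is $\bl=\partial_v+C^{\mathcal A}\partial_{\mathcal A}$, $\bn=Q\partial_u$, $\bmm=P^{\mathcal A}\partial_{\mathcal A}$. The level sets of $u$ and $v$ are $\cN_u$ and $\cN'_v$, and they meet in the spheres $\cS_{u,v}$. The initial hypersurfaces are $\cN_\star=\cN_0$, where $C=0$, and $\cN'_\star=\cN'_0$, where $Q=1$. They meet in $\cS_\star$. The phase of the dyad $(o,\iota)$ is transported from $\cS_\star$ along $\bl$ on $\cN_\star$, and then along $\bn$. In this gauge $\kappa=\nu=\gamma=0$, the expansions $\rho,\mu$ are real, and $\pi=\alpha+\bar\beta$. With $\omega=\epsilon+\bar\epsilon$ and $\varrho=\bn\log Q$,
\begin{equation}\label{frame}
\begin{gathered}
\bl\log Q=-\omega,\qquad \bmm\log Q=\tau-\bar\pi,\\
Q\partial_uC=-(\bar\tau+\pi)P-(\tau+\bar\pi)\bar P,\qquad Q\partial_uP=-\mu P-\bar\lambda\bar P .
\end{gathered}
\end{equation}
The components of the Lie derivatives of $h$ along $\bl$ and $\bn$ are constant multiples of $\rho,\sigma$ and of $\mu,\lambda$. We write $\Gamma=(\rho,\sigma,\tau,\varrho,\mu,\lambda,\pi,\omega)$.

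\subsection{T-weight formalism and equations}
A change of phase of the dyad multiplies each component by a phase, according to its T-weight. The components are thus sections of Hermitian line bundles. The operators $\tho,\tho',\edt,\edt'$ are the derivatives along $\bl,\bn,\bmm,\bmb$ for the induced unitary connection; they are the GHP operators with the boost part left out. On each sphere the adjoint of $\edt$ is $-\edt'$. We write $\cD^kf$ for the collection of all strings of $k$ operators $\edt,\edt'$ applied to $f$.

Let $\Upsilon_0$ and $\Upsilon_1$ be the collections of frame components of $\Upsilon_{bA}o^A$ and $\Upsilon_{bA}\iota^A$. Our unknown is $U=(U_L,U_R)$, where
\begin{align*}
U_L&=(f_0,x),& f_0&=(\Upsilon_0,Z_{0BCD}),& x&=(\psi,\mu,\lambda,\pi,\omega),\\
U_R&=(f_1,y),& f_1&=(\Upsilon_1,Z_{1BCD}),& y&=(\rho,\sigma,\tau,\varrho).
\end{align*}

\begin{lemma}[\textbf{the system}]\label{lem:system}
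A solution of \eqref{ED} satisfies
\begin{align}
\tho'f_0-\edt f_1&=\cP(U),&\tho f_1-\edt'f_0&=\cP(U),\label{sysf}\\
\tho'x&=\cP(x,U_R),&\tho y&=\cP(y,U_L),\label{sysx}\\
\tho'\rho-\edt'\tau&=\cP(U),&\tho'\sigma-\edt\tau&=\cP(U).\label{sysrho}
\end{align}
Each component $z$ of $U$ has a weight $w(z)\in\{0,\dots,4\}$ with the following properties. The only components of $U_R$ of weight $0$ are $\rho$ and $\sigma$. For $z$ in $U_R$, every monomial in the equation for $\tho z$ has total weight at most $w(z)$.
\end{lemma}

\begin{proof}
Equations \eqref{sysf} are the components of \eqref{Ups} and \eqref{Zeq}, and \eqref{sysrho} is \eqref{A3}. The components of the Dirac equation are
\begin{equation}\label{Dcomp}
\Upsilon_{\bl1}=\Upsilon_{\bmb0}-m\hat\psi_0,\qquad \Upsilon_{\bn0}=\Upsilon_{\bmm1}+m\hat\psi_1 .
\end{equation}
Hence $\Upsilon_{\bn}$ is of the form $\cP(\psi,f_1)$. So is $t_{ab}$ whenever one of its indices is $\bn$, or its indices are $\bmm$ and $\bmb$. The same is then true of $\Lambda,\Phi_{11},\Phi_{21},\Phi_{22},F_{01},F_{11}$, and therefore of $\Psi_2,\Psi_3,\Psi_4$. Symmetrically, $\Lambda,\Phi_{00},\Phi_{01},\Phi_{11},\Psi_0,\Psi_1,\Psi_2$ are of the form $\cP(\psi,f_0)$. Now \eqref{sysx} follows from \eqref{A1}, \eqref{A2} and the definition of $\Upsilon_{\bn}$.

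For a constant $a>0$, replace $\iota^A,\epsilon_{AB},m$ by $a\iota^A,a^{-1}\epsilon_{AB},am$, and keep $o^A$, $\psi_A$ and $\Psi_{ABCD}$ fixed. This substitution preserves \eqref{ED} and every step in the derivation above. It multiplies each quantity $z$ by a power $a^{w(z)}$. For a component of $\psi$, $\Upsilon$ or $Z$, the exponent is the number of $\iota$'s and $\bar\iota$'s in its definition. It is $0$ for $\rho,\sigma,\omega,\tho$; it is $1$ for $\tau,\pi,m,\edt,\edt'$; and it is $2$ for $\mu,\lambda,\varrho,\tho'$. All the equations are homogeneous for these weights.
\end{proof}

\subsection{Formulation of the characteristic initial value problem}\label{sec:civp}
The free data are those of \cite[Lemma 1]{ZW}:
\[
\Psi_0,\psi_0,\omega\ \text{ on }\cN_\star,\qquad \Psi_4,\psi_1\ \text{ on }\cN'_\star,\qquad \rho,\sigma,\mu,\lambda,\pi,P\ \text{ on }\cS_\star .
\]
They are given for $0\le v\le I$ and $0\le u\le\varepsilon_0\le1$, and they determine $\Phi_{00}$ on $\cN_\star$ and $\Phi_{22}$ on $\cN'_\star$. The data are \emph{regular} if they are smooth and the ordinary differential equations \eqref{A1} have solutions on these whole intervals. They then determine $h$ and $Q$ on both hypersurfaces. We call a field \emph{flat} if it vanishes to infinite order on $\cN_\star\cup\cN'_\star$.

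\begin{lemma}[\textbf{formal solution}]\label{lem:formal}
For regular data there is a smooth pair $(g_\star,\psi_\star)$ in the gauge \eqref{metric} which induces the data and solves \eqref{ED} up to flat errors. Its Taylor series along $\cN_\star\cup\cN'_\star$ is unique.
\end{lemma}

In particular $U$ is determined on $\cN_\star\cup\cN'_\star$. It satisfies there the transport equations by which the full data are constructed in \cite{ZW}, so it agrees with those data.

\begin{proof}
For this proof, choose the phase of the dyad to depend algebraically on $h$. This multiplies the data for $\psi$ by known phases. Let $E$ be the Einstein tensor minus $T$. The \emph{main equations} are the Dirac equation and $E_{\mathcal{AB}}=E_{\bl\bn}=E_{\bl\mathcal A}=0$. To write them out, take the equations for $\tho'\rho,\tho'\sigma,\tho'\omega,\tho\tau$, eliminate the Weyl curvature by \eqref{A5}, and use \eqref{frame} and \eqref{Dcomp}. The result is
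\begin{equation}\label{goursat}
\partial_u\partial_v(h,Q,C)=\mathfrak F,\qquad\partial_u\psi_0=\mathfrak F_0,\qquad\partial_v\psi_1=\mathfrak F_1 .
\end{equation}
The right-hand sides are polynomials in $C$, $\psi$ and derivatives of the unknowns, with coefficients smooth in $(\theta,h,Q)$. No factor carries more than one $u$- or $v$-derivative. The only such derivative of $\psi$ that occurs is $\partial_v\psi_0$, in the equation for $C$. The scaling in Lemma \ref{lem:system}, and its mirror image with $o$ and $\iota$ exchanged, show that \eqref{goursat} is homogeneous for each of the following two sets of weights:
\[
\begin{array}{c|cccccccc}
&\partial_u&\partial_v&\partial_\theta&m&h,Q&C&\psi_0&\psi_1\\\hline
\cN_\star&2&0&1&1&0&-1&0&1\\
\cN'_\star&0&2&1&1&0&1&1&0
\end{array}
\]

On each hypersurface let $X^{(j)}$ be the $j$-th transversal derivative of $X$, and use the corresponding row. The coefficients of weight $0$ are known from the data. The only coefficient of negative weight is $C^{(0)}$ on $\cN_\star$, and it vanishes. Hence, in a differentiated equation of weight $N\ge1$, the coefficients of weight $N$ occur linearly, without angular derivatives, and multiplied only by known functions. We solve for them in order of increasing weight, by linear ordinary differential equations along the generators.
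\begin{itemize}
\item On $\cN'_\star$, weight $2j$ gives $h^{(j)},Q^{(j)}$, and then $\psi_1^{(j)}$ algebraically. Weight $2j+1$ gives $C^{(j)},\psi_0^{(j)}$. The initial values are $v$-derivatives of the data on $\cN_\star$. For $C^{(0)}$ we use the constraint $E_{\bn\mathcal A}=0$. By \eqref{A2}, \eqref{A5} and \eqref{frame}, this is an equation of weight $1$ for $\partial_u^2C$, and $\pi$ gives the value of $\partial_uC$ on $\cS_\star$.
\item On $\cN_\star$, weight $2j$ gives $h^{(j)},Q^{(j)}$, and then $\psi_0^{(j)}$ algebraically. Weight $2j+1$ gives $C^{(j+1)},\psi_1^{(j)}$. The initial values are $u$-derivatives of $h,Q,C,\psi_1$ on $\cN'_\star$.
\end{itemize}
This proves uniqueness. The two series agree at $\cS_\star$, because \eqref{goursat} determines a formal power series in $(u,v)$ from these data, by induction on the total degree. Borel's theorem now gives $(g_\star,\psi_\star)$ satisfying the main equations up to flat errors.

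Modulo flat terms we then have $\nabla_aE^{ab}=0$ and
\[
E=E_{\bl\bl}\,\bn\otimes\bn+E_{\bn\bn}\,\bl\otimes\bl-\bl\otimes X-X\otimes\bl,
\]
where $X$ is tangent to the spheres and represents $E_{\bn\mathcal A}$. The components of the divergence are linear transport equations
\[
\tho'E_{\bl\bl}=O(E_{\bl\bl}),\qquad \tho X=O(X),\qquad\tho E_{\bn\bn}=O(E_{\bn\bn},X,\cD X),
\]
with additional flat sources. By construction $E_{\bl\bl}=0$ on $\cN_\star$, and $X=0$ and $E_{\bn\bn}=0$ on $\cN'_\star$. So $E_{\bl\bl}$, $X$ and $E_{\bn\bn}$ are flat, in this order.
\end{proof}

Fix $\varepsilon\le\varepsilon_0$, and let $\cR=[0,\varepsilon]\times[0,I]\times\mathbb S^2$ and $\cR_T=\cR\cap\{u+v\le T\}$.

\begin{proposition}[\textbf{continuation}]\label{prop:cont}
Let $0\le T<\varepsilon+I$. If $T>0$, suppose that a smooth solution with the given data exists on $\cR_T$ in the gauge \eqref{metric}. Then such a solution exists on $\cR_{T'}$ for some $T'>T$.
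\end{proposition}

\begin{proof}
Extend the free data slightly, and let $\cQ=\{u\ge0,v\ge0\}$ and $\Sigma=\cR\cap\{u+v=T\}$. On $\cR_T$, the solution differs from $(g_\star,\psi_\star)$ by a flat field. By Whitney's theorem this difference has a smooth extension that vanishes outside $\cQ$. Near $\Sigma$ we thus have a pair $(g^\circ,\psi^\circ)$ of the form \eqref{metric} which extends the solution and solves \eqref{ED} to infinite order on $\Sigma\cup\partial\cQ$.

\emph{Reduced system.} Let $H_a$ be the wave-map gauge covector of $g$ relative to $g^\circ$. It vanishes for $g=g^\circ$, and $R_{ab}-\nabla_{(a}H_{b)}$ is a quasilinear wave operator on $g$. Identify the spinors of $g$ with those of $g^\circ$ by applying $((g^\circ)^{-1}g)^{-1/2}$ to the frame. Treat $\Upsilon$ as an independent unknown, and consider
\[
R_{ab}-\nabla_{(a}H_{b)}=S_{ab}(\psi,\Upsilon),\qquad\Dir\psi=-m\hat\psi,\qquad
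\Dir\Upsilon_b=-m\hat\Upsilon_b+cS_{bAA'}(\psi,\Upsilon)\psi^A .
\]
This is a symmetric hyperbolic system for $(g,\partial g,\psi,\Upsilon)$, with time function $u+v$. The triple $(g^\circ,\psi^\circ,\nabla\psi^\circ)$ solves it up to an error that vanishes to infinite order on $\Sigma\cup\partial\cQ$. Add to the system the smooth source which equals this error outside $\cQ$ and is zero in $\cQ$. Solve the Cauchy problem near $\Sigma$, with the data of the triple on $u+v=T$. The solution agrees with the triple to infinite order on $\Sigma$. By uniqueness it equals the triple outside $\cQ$, since that region is a past set with null boundary.

\emph{Constraints.} Put $\Xi_b=\Upsilon_b-\nabla_b\psi$, and let $O(\cdot)$ denote linear expressions with smooth coefficients. In $\cQ$, subtracting \eqref{Ups} from the third equation gives
\begin{equation}\label{Xi}
\Dir\Xi_b=-m\hat\Xi_b-c\,\nabla_{(a}H_{b)}\psi^A\qquad(a=AA').
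\end{equation}
Since $T(\psi,\nabla\psi)$ is conserved, the contracted Bianchi identity gives $\frac12\Box H_b=-\nabla^aT_{ab}(\psi,\Xi)+O(H)$. The terms here with a derivative of $\Xi$ are $B_a(\psi,\nabla^a\Xi_b)$, which is linear in $\Dir\Xi_b$, and $B_b(\psi,\nabla^a\Xi_a)$. Hence
\[
\Box H=O(H,\nabla H,\Xi,\Theta),\qquad\text{where}\quad\Theta=\nabla^b\Xi_b+\tfrac c2(\nabla^bH_b)\psi .
\]
Now take the divergence of \eqref{Xi} and use $2\nabla^b\nabla_{(a}H_{b)}=\Box H_a+\nabla_a\nabla^bH_b+O(H)$. The term in $\nabla_a\nabla^bH_b$ is absorbed by the second term of $\Theta$, so $\Dir\Theta=O(H,\nabla H,\Xi,\Theta)$. Thus $(H,\nabla H,\Xi,\Theta)$ solves a homogeneous linear symmetric hyperbolic system. It vanishes on $\Sigma$ and outside $\cQ$, so it vanishes throughout the domain of dependence of these sets. On the part of that domain in $\cQ$, the pair $(g,\psi)$ solves \eqref{ED}.

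\emph{Gauge.} Let $\tilde u,\tilde v$ be the optical functions of $g$ that agree with $u,v$ to first order on $u+v=T$. Extend $\theta$ from this slice to $\tilde\theta$, constant along $\nabla\tilde v$. These coordinates equal $(u,v,\theta)$ outside $\cQ$, and agree with them to infinite order on $\Sigma$. In the new coordinates $g$ has the form \eqref{metric}, induces the same data and joins the old solution smoothly. Near $\Sigma$, the set $\{\tilde u\le\varepsilon,\ \tilde v\le I\}$ lies in the domain of dependence above, because its boundary is null.
\end{proof}

\section{Main theorem and strategy of proof}\label{sec:main}

\subsection{Norms}
Let $\|f\|_k^2=\sum_{i\le k}\int_{\cS_{u,v}}|\cD^if|^2$. The \emph{fluxes} of $f$ are
\[
\|f\|_{k,\cN_u}^2=\int\|f\|_k^2\,\dd v,\qquad\|f\|_{k,\cN'_v}^2=\int\|f\|_k^2\,\dd u .
\]
Up to the Sobolev inequalities, the norms of the solution in \cite{ZW} are
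\begin{align*}
\Delta_\Gamma(\cS)&=\sup_{u,v}\|\Gamma\|_3,\qquad
\Delta_\psi=\sup_u\|\psi_0\|_{4,\cN_u}+\sup_v\|\psi_1\|_{4,\cN'_v},\\
\Delta_\Upsilon&=\sup_u\|(\zeta_i,\eta_i)_{i=0,1,3,4}\|_{4,\cN_u}+\sup_v\|(\zeta_i,\eta_i)_{i=1,2,4,5}\|_{4,\cN'_v},\\
\Delta_\Psi&=\sup_u\|(\Psi_0,\dots,\Psi_3)\|_{3,\cN_u}+\sup_v\|(\Psi_1,\dots,\Psi_4)\|_{3,\cN'_v}.
\end{align*}
The two groups of components in $\Delta_\Upsilon$ are $\Upsilon_0$ and $\Upsilon_1$, up to multiples of $m\hat\psi$. In particular $\zeta_0=\nabla_{\bl}\phi_Ao^A$ and $\zeta_5=\nabla_{\bn}\phi_A\iota^A$. Let $\tilde\Delta_\Psi$ be $\Delta_\Psi$ formed with $\tilde\Psi_1=\Psi_1-\Phi_{01}$, $\tilde\Psi_2=\Psi_2+2\Lambda$ and $\tilde\Psi_3=\Psi_3-\Phi_{21}$. This is the form in which the curvature is estimated in \cite[Section 5.4]{ZW}.

Let $\Delta_\star$ be the sum of the five norms $\Delta_{e_\star},\Delta_{\Gamma_\star},\Delta_{\psi_\star},\Delta_{\Upsilon_\star},\Delta_{\Psi_\star}$ of the data in \cite{ZW}. It consists of:
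\begin{itemize}
\item $I$, and bounds for the frame coefficients in a fixed atlas (as in \cite[Lemma 2]{ZW}, we understand these to include the inverse of the frame);
\item the supremum of $\|(\Gamma,\psi,\zeta,\eta)\|_3+\|\Psi\|_2$ over the initial spheres;
\item the fluxes in $\Delta_\psi,\Delta_\Upsilon,\Delta_\Psi$ through $\cN_\star$ and $\cN'_\star$.
\end{itemize}
We also put
\[
\Delta^+_\star=\|(\mu,\pi)\|_{4,\cN_\star}+\|(\rho,\tau)\|_{4,\cN'_\star}.
\]

\subsection{Main theorem and strategy of proof}

\begin{theorem}[\textbf{existence in a rectangle}]\label{thm}
Given regular data, there is $\varepsilon>0$, depending only on $\Delta_\star$, such that the Einstein--Dirac system has a unique smooth solution with these data, in the gauge \eqref{metric}, on $0\le v\le I$, $0\le u\le\min(\varepsilon,\varepsilon_0)$. In this region
\begin{align}
\Delta_\Gamma(\cS)+\Delta_\psi+\tilde\Delta_\Psi&\le C(\Delta_\star),\label{est1}\\
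\Delta_\Upsilon+\Delta_\Psi&\le C(\Delta_\star,\Delta_\star^+).\label{est2}
\end{align}
\end{theorem}

\begin{remark}
Theorem 2 of \cite{ZW} makes the same assertion of existence and uniqueness, and bounds $\Delta_\Gamma(\cS)+\Delta_\psi+\Delta_\Upsilon+\Delta_\Psi$ by $C(\Delta_\star)$. By Proposition \ref{prop:example}, this last bound cannot hold. If $\Delta_{\Gamma_\star}$ is taken to include four derivatives, as the proof in \cite{ZW} requires, then it controls $\Delta_\star^+$ and Theorem \ref{thm} contains their whole statement.
\end{remark}

\noindent\textbf{Strategy of proof.} As long as $|U|\le A$, the system \eqref{sysf}--\eqref{sysx} obeys the same energy estimates as a linear one. Quantities with a $\tho'$ equation stay close to their initial values, because $u$ ranges over a short interval. For the others, the weights turn the $\tho$ equations into a triangular family of linear equations. This bounds $|U|$ independently of $A$, and Proposition \ref{prop:cont} then gives existence. The estimates \eqref{est1} and \eqref{est2} are derived afterwards.

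\section{Main analysis}\label{sec:analysis}

\subsection{Preliminaries}\label{sec:prelim}
Until Section \ref{sec:exist} we consider a smooth solution on a rectangle $[0,u_1]\times[0,v_1]\times\mathbb S^2\subset\cR$, and assume
\begin{equation}\label{boot}
|U|\le A .
\end{equation}
Constants $C_0$ depend only on $\Delta_\star$. Constants $C_A$ may also depend on $A$ and on the number of derivatives taken. The data satisfy
\[
\sup_{\cN_\star\cup\cN'_\star}\big(|U|+\|U\|_2\big)+\|U_L\|_{3,\cN_\star}+\|U_R\|_{3,\cN'_\star}\le C_0 .
\]

By \eqref{frame} we have $Q^{\pm1}\le C_A$. If $\varepsilon C_A\le1$, then $h(u,v)$ is within a factor $2$ of $h(0,v)$. The areas of the spheres are then at most $C_0$. Since $|\dd|f||\le C|\cD f|$, the scalar Sobolev inequalities give
\begin{equation}\label{sob}
\|f\|_{L^4}\le C_0\|f\|_1,\qquad\|f\|_{L^\infty}\le C_0\|(f,\cD f)\|_{L^4},\qquad\|f\|_{L^6}^3\le C_0\|f\|_{L^4}^2\|f\|_1 .
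\end{equation}
The last of these is the embedding $W^{1,1}\subset L^2$ applied to $|f|^3$. On a closed surface the interpolation inequality $\|\cD^if\|_{L^{2k/i}}\le C\|f\|_{L^\infty}^{1-i/k}\|\cD^kf\|_{L^2}^{i/k}$ holds for $0<i<k$, with a constant independent of the metric and of the compatible connection \cite[Section 12]{Ham}. With H\"older's inequality it gives the Moser estimate
\begin{equation}\label{moser}
\|\cD^{i_1}z_1\cdots\cD^{i_r}z_r\|_{L^2}\le C\sum_j\|z_j\|_k\prod_{l\ne j}\|z_l\|_{L^\infty}\qquad(i_1+\dots+i_r\le k).
\end{equation}
In particular $\|\cP(U)\|_k\le C_A(1+\|U\|_k)$. For a function $f$ on spacetime,
\begin{equation}\label{int}
\partial_u\int_{\cS}f=\int_{\cS}Q^{-1}(\tho'f+2\mu f),\qquad\partial_v\int_{\cS}f=\int_{\cS}(\tho f-2\rho f).
\end{equation}

All our $L^2$ estimates concern systems of one shape. Let $p=(p^1,p^2)$ and $q=(q^1,q^2)$ be collections of T-weighted quantities, with $\tho'p^1$ and $\edt q^1$ of the same T-weight, and put
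\[
G=(\tho'p^1-\edt q^1,\ \tho'p^2),\qquad G'=(\tho q^1-\edt'p^1,\ \tho q^2).
\]
Let $G_k,G_k'$ be the same expressions formed from $\cD^jp,\cD^jq$ for all $j\le k$.

\begin{lemma}\label{lem:lin}
Assume \eqref{boot}.

\emph{(i)} For $k\ge1$,
\[
\|G_k\|_0\le C_A\Big(\|(G,p,q)\|_k+(1+\|\Gamma\|_k+\|U\|_{k-1})\|(G,p,q)\|_{L^\infty}\Big),
\]
and likewise for $G'_k$.

\emph{(ii)} If $k\ge0$ and $\|(G_k,G_k')\|_0\le C_A(\|(p,q)\|_k+b(u,v))$, then
\[
\sup_u\|p\|_{k,\cN_u}+\sup_v\|q\|_{k,\cN'_v}\le C_A\big(\|p\|_{k,\cN_\star}+\|q\|_{k,\cN'_\star}+\|b\|_{L^2(\dd u\,\dd v)}\big).
\]
\end{lemma}

\begin{proof}
(i) By the commutators \eqref{A6}, one angular derivative replaces $G$ by
\[
\cD G+\Gamma G+\Gamma\cD(p,q)+\cP(U)(p,q).
\]
After $j\le k$ steps we obtain $\cD^jG$ and products of two kinds. Those of the first kind have factors $\cD^i\Gamma$ and one factor $\cD^i(G,p,q)$, with at most $k$ derivatives in all. Those of the second kind may contain any component of $U$, but have at most $k-1$ derivatives in all. Apply \eqref{moser}.

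(ii) It suffices to treat $k=0$ and apply the result to $(\cD^jp,\cD^jq)_{j\le k}$. We have
\[
\tho'|p|^2+\tho|q|^2=2\operatorname{Re}\big(\edt(\bar p^1q^1)+\bar pG+\bar qG'\big).
\]
Multiply by $Q^{-1}$ and integrate over the sphere. Using \eqref{int}, \eqref{frame} and an integration by parts, we get
\[
\partial_u\int_{\cS}|p|^2+\partial_v\int_{\cS}Q^{-1}|q|^2\le C_A\int_{\cS}\big(|p|^2+Q^{-1}|q|^2\big)+C_Ab^2 .
\]
Multiply by $e^{-C_A(u+v)}$, which absorbs the first term on the right, and integrate over $[0,u]\times[0,v]$.
\end{proof}

\subsection{Energy estimates}

\begin{proposition}\label{prop:energy}
Assume \eqref{boot} and $\varepsilon C_A\le1$. For every $k\ge1$, the quantity
\[
\sup_u\|U_L\|_{k,\cN_u}+\sup_v\|U_R\|_{k,\cN'_v}+\sup_{u,v}\|U\|_{k-1}
\]
is bounded in terms of $A$, $k$, $\Delta_\star$ and its value on the initial hypersurfaces. For $k=3$ it is at most $C_A$.
\end{proposition}

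\begin{proof}
Take $(p,q)=(U_L,U_R)$. By Lemma \ref{lem:system}, $G$ and $G'$ are of the form $\cP(U)$. Lemma \ref{lem:lin}(i) gives $\|(G_k,G_k')\|_0\le C_A(1+\|U\|_k)$, and (ii) bounds the fluxes. The same commuted equations and \eqref{int} give
\[
\partial_u\|U_L\|_{k-1}\le C_A(1+\|U_L\|_{k-1}+\|U_R\|_k),\qquad
\partial_v\|U_R\|_{k-1}\le C_A(1+\|U_R\|_{k-1}+\|U_L\|_k).
\]
Gr\"onwall's inequality and the flux bounds finish the proof.
\end{proof}

\subsection{Pointwise estimates}

\begin{proposition}\label{prop:point}
There is $A_0=A_0(\Delta_\star)$ with the following property. For every $A$, if \eqref{boot} holds and $\varepsilon$ is small in terms of $A$ and $\Delta_\star$, then $|U|\le A_0$.
\end{proposition}

\begin{proof}
\emph{Step 1.} By Lemma \ref{lem:system} and \eqref{sob}, $|\tho'(U_L,\rho,\sigma)|\le C_A(1+\|U_R\|_3)$. Integrating in $u$ and using Proposition \ref{prop:energy}, we get
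\begin{equation}\label{p1}
|(U_L,\rho,\sigma)|\le C_0+C_A\varepsilon^{1/2}.
\end{equation}

\emph{Step 2.} Let $f=(\cD U_L,\cD^2U_L)$. The commuted equations give $\|\tho'f\|_0\le C_A(1+\|U\|_3)$. By \eqref{int} and \eqref{sob},
\[
\partial_u\|f\|_{L^4}^4\le C_A\big(\|f\|_{L^4}^4+\|f\|_{L^6}^3\|\tho'f\|_0\big)\le C_A\|f\|_{L^4}^2\,\|U_L\|_3\,(1+\|U\|_3).
\]
Hence $\partial_u\|f\|_{L^4}^2\le C_A\|U_L\|_3(1+\|U\|_3)$. In $L^2(\dd u\,\dd v)$, Proposition \ref{prop:energy} bounds $\|U_L\|_3$ by $C_A\varepsilon^{1/2}$ and $\|U\|_3$ by $C_A$. Integrate in $u$ and $v$, and use \eqref{sob} once more. For every $u$ we obtain
\begin{equation}\label{p2}
\int_0^{v_1}\|\cD U_L\|_{L^\infty}^2\,\dd v\le C_0+C_A\varepsilon^{1/2}.
\end{equation}
Take $\varepsilon$ so small that $C_A\varepsilon^{1/2}\le1$ in \eqref{p1} and \eqref{p2}.

\emph{Step 3.} Let $z_w$ be the collection of components of $U_R$ of weight $w$. We show that $|z_w|\le C_0$ by induction on $w$. The case $w=0$ is \eqref{p1}. For $w\ge1$, a monomial in the equation for $\tho z_w$ contains at most one factor from $z_w$, and no factor of higher weight. Its other factors are bounded by $C_0$, by \eqref{p1} and the induction hypothesis. So
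\[
|\tho z_w|\le|\cD U_L|+C_0(1+|z_w|).
\]
Gr\"onwall's inequality along the generators of $\cN_u$, together with \eqref{p2}, gives $|z_w|\le C_0$.
\end{proof}

\subsection{Existence and uniqueness}\label{sec:exist}
We may assume that $|U|\le A_0$ on the initial hypersurfaces. Fix $A=2A_0$ and the corresponding $\varepsilon\le\varepsilon_0$. From now on, therefore, $C_A=C_0$.

The transport of the dyad identifies the T-weighted bundles over all the spheres with those over $\cS_\star$. Let $\bm a$ be the difference between our unitary connection and the pull-back of the one on $\cS_\star$, and let $e=(Q,C,P,\bm a)$. Then $\bm a_u=0$, so $\partial_u\bm a$ is a component of the curvature of this connection. By \eqref{frame} and \eqref{A6}, $\partial_ue$ is a smooth function of $(e,U)$. With $V_L=(U_L,e)$ and $V_R=U_R$, the system takes the coordinate form
\begin{equation}\label{coord}
\partial_uV_L=\mathcal F(V,\partial_\theta V_R),\qquad(\partial_v+C^{\mathcal A}\partial_{\mathcal A})V_R=\mathcal F'(V,\partial_\theta V_L).
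\end{equation}

\emph{Uniqueness.} Two smooth solutions with the same data have the same $V$ on the initial hypersurfaces, by Lemma \ref{lem:formal}. Their difference $(p,q)$ satisfies a system as in Lemma \ref{lem:lin}, with the operators of the first solution and with $|(G,G')|\le C|(p,q)|$. It vanishes by part (ii) with $k=0$.

\emph{Existence.} Let $T_*$ be the supremum of those $T\le\varepsilon+I$ for which a solution exists on $\cR_T$. Then $T_*>0$ by Proposition \ref{prop:cont}. Each $\cR_T$ is a union of rectangles of the kind considered above. By continuity in $T$ and Proposition \ref{prop:point}, $|U|\le A_0$ for $u+v<T_*$. Proposition \ref{prop:energy} and \eqref{sob} then bound $\cD^kU$ for every $k$.

The equations for $\partial_ue$ bound $e$, $Q^{-1}$ and the inverse frame. Suppose that the coordinate derivatives $\partial_\theta^ie$ are bounded for $i<j$. Then $\partial_\theta^jU$ is bounded, and $\partial_\theta^je$ solves a linear equation in $u$ with bounded coefficients. So all angular derivatives of $V$ are bounded.

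Next suppose that $V$ is bounded with fewer than $n$ derivatives in $(u,v)$ and any number in $\theta$. By \eqref{coord}, the same holds with $n$ derivatives in $(u,v)$, except possibly for $\partial_v^nV_L$ and $\partial_u^nV_R$. These two solve linear transport equations whose coefficients, sources and initial values are bounded with all their angular derivatives. So they are bounded too.

The solution therefore extends smoothly to $\cR_{T_*}$, and Proposition \ref{prop:cont} forces $T_*=\varepsilon+I$. This proves the first assertion of Theorem \ref{thm}.

\subsection{Estimates for the connection, the Dirac field and the curvature}
We know that $\|U\|_2\le C_0$. Equations \eqref{sysx} and Lemma \ref{lem:lin}(i) give
\[
\partial_u\|x\|_3\le C_0(1+\|x\|_3+\|U_R\|_3),\qquad\partial_v\|y\|_3\le C_0(1+\|y\|_3+\|U_L\|_3).
\]
Hence
\begin{equation}\label{xy}
\|(\Gamma,\psi)\|_3\le C_0\quad\text{on every sphere.}
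\end{equation}

For any T-weighted $f$ we have
\begin{equation}\label{ell}
\|f\|_4\le C_0(\|\edt f\|_3+\|f\|_3),\qquad\|f\|_4\le C_0(\|\edt'f\|_3+\|f\|_3).
\end{equation}
Indeed, integration by parts and $[\edt,\edt']=\cP(U)$ show that $\|\edt\cD^3f\|_0^2$ and $\|\edt'\cD^3f\|_0^2$ differ by at most $C_0\|f\|_3^2$. Commuting $\edt$ or $\edt'$ through $\cD^3$ costs at most $C_0\|f\|_2$, by \eqref{moser}.

By \eqref{Dcomp}, the derivatives $\edt'\psi_0$ and $\edt\psi_1$ can be written both as $\cP(x,y,f_0)$ and as $\cP(x,y,f_1)$. So \eqref{ell} bounds the fluxes of order four of $\psi$ through both families of hypersurfaces. In particular $\Delta_\psi\le C_0$.

The proof of Lemma \ref{lem:system} shows that $\Psi_0,\tilde\Psi_1,\tilde\Psi_2$ are of the form $\cP(\psi,f_0)$, and that $\tilde\Psi_2,\tilde\Psi_3,\Psi_4$ are of the form $\cP(\psi,f_1)$. For the two remaining fluxes, the definition of $Z$ gives
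\[
\tilde\Psi_1=Z_{1000}+t_{\bl\bmm},\qquad\tilde\Psi_3=Z_{0111}+t_{\bn\bmb},
\]
and both $t_{\bl\bmm}$ and $t_{\bn\bmb}$ have the form $\psi(\cD\psi+\Gamma\psi)$. Hence $\tilde\Delta_\Psi\le C_0$, and \eqref{est1} is proved.

\subsection{Fourth derivatives of $\Upsilon$}\label{sec:top}
Put $\Gamma'=(\rho,\sigma,\tau,\mu,\lambda,\pi)$. The components of \eqref{Ups} are
\begin{equation}\label{Upair}
\tho'\Upsilon_0-\edt\Upsilon_1=(\Gamma'+\cP(\psi))\Upsilon,\qquad
\tho\Upsilon_1-\edt'\Upsilon_0=j\omega\Upsilon_1+(\Gamma'+\cP(\psi))\Upsilon ,
\end{equation}
where $j$ is a constant depending on the component. Here $\omega$ appears only on the diagonal, because it enters only through the boost part of $\nabla_{\bl}$. The equation for $\tho\rho$ has a term of the same kind, with $j=1$. For these quantities define
\[
\tilde\cD z=Q^{-j}\cD(Q^jz)=\cD z+jz\,\cD\log Q .
\]
Since $\tho(Q^jz)=Q^j(\tho z-j\omega z)$, the equation for $\tho\tilde\cD z$ contains no derivative of $\omega$. We apply Lemma \ref{lem:lin} to
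\[
p^1=\cD\Upsilon_0,\qquad q^1=\tilde\cD\Upsilon_1,\qquad p^2=(\cD\mu,\ \tho\mu),\qquad q^2=(\tilde\cD\rho,\ \tho'\rho).
\]

These quantities control four derivatives of $\Upsilon$ and $\Gamma'$:
\begin{equation}\label{ctrl}
\|(\Upsilon,\Gamma')\|_4\le C_0(1+\|U\|_3+\|(p,q)\|_3).
\end{equation}
For $\Upsilon,\rho,\mu$ this follows from \eqref{frame} and \eqref{xy}. For $\sigma,\lambda$ use \eqref{A5} and \eqref{ell}. For $\tau,\pi$ use \eqref{A3}, \eqref{A4} and \eqref{ell}.

We claim that the sources $G,G'$ are sums of terms of the forms
\begin{equation}\label{terms}
\cP(U),\qquad\cP(\Gamma,\psi)\,\cD(\Upsilon,\Gamma'),\qquad\Upsilon\,\cD\Gamma' .
\end{equation}
For $p^1,q^1,\cD\mu,\tilde\cD\rho$, apply $\cD$ or $\tilde\cD$ to \eqref{Upair} and \eqref{A1}, and use \eqref{A6} and $\cD\psi=\cP(U)$. For $\tho'\rho$, equations \eqref{A1} and \eqref{A6} give
\[
\tho(\tho'\rho)=\tho'(\rho^2+\sigma\bar\sigma+\omega\rho+\Phi_{00})-\omega\tho'\rho+\Gamma\cD\rho .
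\]
Here $\Phi_{00}$ is bilinear in $\psi_0$ and $\Upsilon_0$, so every $\tho'$ derivative on the right is given by \eqref{sysx}, \eqref{sysrho} or \eqref{Upair}. The equation for $\tho'(\tho\mu)$ follows in the same way from \eqref{A1}, \eqref{A4}, \eqref{Upair} and $\tho\psi_1=\cP(U)$, since $\Phi_{22}$ is bilinear in $\psi_1$ and $\Upsilon_1$. This proves the claim.

By \eqref{moser}, \eqref{xy} and $\|\cD\Gamma'\|_{L^\infty}\le C_0$, each term in \eqref{terms} has $\|\cdot\|_3$ norm at most $C_0(1+\|U\|_3+\|(\Upsilon,\Gamma')\|_4)$. Lemma \ref{lem:lin}(i) and \eqref{ctrl} now give
\[
\|(G_3,G_3')\|_0\le C_0(1+\|U\|_3+\|(p,q)\|_3).
\]
The function $\|U\|_3$ is bounded in $L^2(\dd u\,\dd v)$. The initial fluxes of $p$ and $q$ are bounded in terms of $\Delta_\star$ and $\Delta_\star^+$, by \eqref{A3}, \eqref{A4} and the condition $Q=1$ on $\cN'_\star$. Lemma \ref{lem:lin}(ii) therefore bounds $\|\Upsilon_0\|_{4,\cN_u}$ and $\|\Upsilon_1\|_{4,\cN'_v}$. Together with the fluxes of $\psi$, this bounds $\Delta_\Upsilon$.

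Finally, \eqref{Upair} gives $\partial_u\|\Upsilon_0\|_3\le C_0(1+\|\Upsilon_0\|_3+\|\Upsilon_1\|_4)$, and the mirror inequality for $\Upsilon_1$. So $\|\Upsilon\|_3$ is bounded on every sphere. The differences $\Psi_i-\tilde\Psi_i$ are bilinear in $\psi$ and $\Upsilon$, so $\Delta_\Psi$ is bounded as well. This proves \eqref{est2} and completes the proof of Theorem \ref{thm}. \qed

\subsection{The additional norm cannot be omitted}
The amplitude of a high-frequency wave varies as the inverse square root of the area element, and the area element is no smoother than $\mu$. This is the reason for the following example.

\begin{proposition}\label{prop:example}
There is a constant $c_0$ with the following property. For every $\varepsilon\in(0,\frac12]$, the norm $\Delta_\Upsilon$ on $[0,\varepsilon]\times[0,1]\times\mathbb S^2$ is unbounded among smooth solutions with $\Delta_\star\le c_0$.
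\end{proposition}

\begin{proof}
\emph{The metric.} Let $Y_N$ be a real spherical harmonic of degree $N$ with unit $L^2$ norm. On the unit sphere put $s=N^{-5}Y_N$ and $k=\nabla^2s+s\,\mathrm{Id}$. As $N\to\infty$,
\[
\|k\|_{H^3}=O(1),\qquad\|k\|_{L^\infty}\to0,\qquad\|k\|_{H^4}\sim\|\operatorname{tr}k\|_{H^4}\sim N .
\]
For large $N$, the function $1+s$ is the support function of a convex surface in $\mathbb R^3$. Its parallel surface at signed distance $d$, parametrised by the normal, has metric $h=(1+d+k)^2$ and shape operator $(1+d+k)^{-1}$. Setting $t=(v+u)/\sqrt2$ and $d=(v-u)/\sqrt2$ puts the Minkowski metric in the form \eqref{metric}, with $Q=1$ and $C=0$. The dyad is parallel along $\bl$ and $\bn$, and $\tau,\pi,\omega,\varrho,\Psi$ vanish. The metrics $h$ are uniformly positive and bounded in $H^3$. Hence the frame and $\|\Gamma\|_3$ are bounded independently of $N$, and on scalar functions $\|\cdot\|_4$ is uniformly equivalent to the norm of $H^4(\mathbb S^2)$.

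\emph{The Dirac field.} Take $\chi=\phi$. Then $T=0$, so every solution of the linear equations
\[
\tho\phi_1=\edt'\phi_0+\rho\phi_1-m\bar\phi_0,\qquad\tho'\phi_0=\edt\phi_1-\mu\phi_0+m\bar\phi_1
\]
gives an exact solution of \eqref{ED}. Let $b_A$ be a constant spinor. Its components are constant along $\bl$ and $\bn$ and satisfy $\cD b=\Gamma b$, so $\|b_0\|_4$ is bounded independently of $N$. Solve the linear characteristic problem \cite{Ren90} with
\[
\phi_0=\xi^{-1}v\sin(\xi v)\,b_0\ \text{ on }\cN_\star,\qquad\phi_1=0\ \text{ on }\cN'_\star .
\]
Fix $N$, and let $O(\xi^{-1})$ refer to all the norms $\|\cdot\|_j$ as $\xi\to\infty$. The linear estimates of Lemma \ref{lem:lin} and Proposition \ref{prop:energy} give $\phi=O(\xi^{-1})$. By the equations, $\zeta_1,\dots,\zeta_4$ are also $O(\xi^{-1})$. Differentiating the equations, we find that $(\tho'+\mu)\zeta_0$ and $(\tho-\rho)\zeta_5$ are $O(\xi^{-1})$. Since $\partial_u\log\sqrt{\det h}=2\mu$, it follows that
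\[
\zeta_5=O(\xi^{-1}),\qquad\zeta_0=v\cos(\xi v)\,b_0J^{1/2}+O(\xi^{-1}),\qquad J=\frac{\det(a+k)}{\det(a'+k)},
\]
where $a=1+v/\sqrt2$ and $a'=a-u/\sqrt2$. Thus $\Delta_\star\le c_0$ once $\xi$ is large, with $c_0$ independent of $N$.

\emph{Conclusion.} Suppose that $\Delta_\Upsilon$ were bounded for these solutions. Letting $\xi\to\infty$, we find that $\|vb_0J^{1/2}\|_{4,\cN_\varepsilon}$ is bounded independently of $N$. Apply this to two constant spinors with $|b_0|^2+|b'_0|^2=1$. By \eqref{moser}, $\|v^2J\|_{4,\cN_\varepsilon}$ is then bounded too. But
\[
J=(a/a')^2\big(1+(1/a-1/a')\operatorname{tr}k+O(k^2)\big),
\]
and the remainder has $H^4$ norm $O(\|k\|_{L^\infty}\|k\|_{H^4})=o(N)$. So on $\cN_\varepsilon$ the norm $\|J\|_4$ is at least a fixed multiple of $\varepsilon N$ for large $N$. This is a contradiction.
\end{proof}

\appendix
\section{Equations}\label{app}
These are the NP equations and commutators \cite{PR} in the gauge of Section \ref{sec:setting}. They hold for every metric of the form \eqref{metric}. We write $\Gamma^2$ for quadratic expressions in $\Gamma$ and $\bar\Gamma$, and $K$ for the Gauss curvature of the spheres.
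\begin{gather}
\begin{aligned}
\tho\rho&=\rho^2+\sigma\bar\sigma+\omega\rho+\Phi_{00},&\qquad\tho\sigma&=2\rho\sigma+\omega\sigma+\Psi_0,\\
\tho'\mu&=-\mu^2-\lambda\bar\lambda-\Phi_{22},&\tho'\lambda&=-2\mu\lambda-\Psi_4,
\end{aligned}\label{A1}\\[4pt]
\begin{aligned}
\tho\tau&=\Psi_1+\Phi_{01}+\Gamma^2,&\qquad\tho'\pi&=-\Psi_3-\Phi_{21}+\Gamma^2,\\
\tho'\omega&=-2\operatorname{Re}\Psi_2-2\Phi_{11}+2\Lambda+\Gamma^2,&\tho\varrho&=-\tho'\omega+\Gamma^2,
\end{aligned}\label{A2}\\[4pt]
\tho'\rho=\edt'\tau-\Psi_2-2\Lambda+\Gamma^2,\qquad\tho'\sigma=\edt\tau-\Phi_{02}+\Gamma^2,\label{A3}\\
\tho\mu=\edt\pi+\Psi_2+2\Lambda+\Gamma^2,\qquad\tho\lambda=\edt'\pi+\Phi_{20}+\Gamma^2,\label{A4}\\[4pt]
\begin{gathered}
\edt\rho-\edt'\sigma=-\Psi_1+\Phi_{01}+\Gamma^2,\qquad\edt\lambda-\edt'\mu=-\Psi_3+\Phi_{21}+\Gamma^2,\\
K=-2\operatorname{Re}\Psi_2+2\Phi_{11}+2\Lambda+\Gamma^2 .
\end{gathered}\label{A5}
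\end{gather}
The commutators are the following and their conjugates:
\begin{equation}\label{A6}
\begin{aligned}
{}[\tho,\edt]&=\rho\edt+\sigma\edt'+\cP,&\qquad[\tho',\edt]&=(\bar\pi-\tau)\tho'-\mu\edt-\bar\lambda\edt'+\cP,\\
[\edt,\edt']&=\cP,&[\tho',\tho]&=\omega\tho'-(\bar\tau+\pi)\edt-(\tau+\bar\pi)\edt'+\cP .
\end{aligned}
\end{equation}
Each $\cP$ is the T-weight times a component of the curvature of the unitary connection. It is a polynomial in $\Psi,\Phi,\Lambda,\Gamma$, so for a solution it has the form $\cP(U)$.

\end{document}
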